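# Quantum cohomology of complete intersections and Bézout's theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

The quantum product on the cohomology of a Fano manifold adds to the cup product correction terms which count rational curves [R-T, Be]. Among the first examples to be worked out were the complete intersections of low degree, treated by Beauville [B]. This note derives his result from Bézout's theorem and a few lines of linear algebra.

**Theorem.—** *Let $X\subset\mathbf P^{n+r}$ be a smooth complete intersection of dimension $n\ge2$, defined by equations of degrees $d_1,\dots,d_r$. Put*
$$d=\prod d_i,\qquad \mu=\prod d_i^{d_i},\qquad \delta=\sum(d_i-1),$$
*and suppose $n\ge2\delta-1$. Under the quantum product, $H^*(X,\mathbf Q)$ is generated by the hyperplane class $H$ and the primitive cohomology $H^n(X,\mathbf Q)_{\rm o}$, and a complete set of relations is*
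$$H^{n+1}=\mu\,H^{\delta},\qquad H\cdot\alpha=0,\qquad \alpha\cdot\beta=\frac{(\alpha\,|\,\beta)}{d}\,\bigl(H^n-\mu\,H^{\delta-1}\bigr)\tag{R}$$
*for $\alpha,\beta\in H^n(X,\mathbf Q)_{\rm o}$.*

(The introduction of the arXiv version of [B] prints the exponents $\delta$, $\delta-1$ as $d-1$, $d-2$, their values for a hypersurface. The exponents above are those of Proposition 1 of that paper.)

Put $k=n+1-\delta$. We first show that all the relations (R) follow formally from the two numerical identities
$$(H^{n+k}\,|\,1)=d\mu,\qquad (H^{n+2k}\,|\,1)=d\mu^2$$
(Proposition 1). The left-hand sides count maps $\mathbf P^1\to X$ of degree $1$ and $2$. These maps are the solutions of a system of equations in a projective space, and the right-hand sides are the products of the degrees of the equations (Proposition 2).

Beauville obtains $\mu$ as a sum of numbers of lines. He evaluates them with Schubert classes, Chern classes of symmetric powers and an integration formula on the Grassmannian. The cases $n=2k-2$ and $n=2k-1$ need separate arguments, the second relying on the non-vanishing of $H^n(X,\mathbf Q)$. Givental [G] later proved the first relation for all $k\ge2$ by torus localization; for hypersurfaces the other two then follow by a monodromy argument of Tian (see [C-J], §2.2). None of these ingredients is needed here. We do use one general property which [B] does not: the composition law (1.4) for more than three points. This is the law from which associativity itself is deduced.

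The idea of reading $d\mu^j$ as a Bézout number is not new. Jinzenji [J1] found the formula $(H^{n+kj}\,|\,1)=d\mu^j$ for hypersurfaces by numerical computation. He explained it by a dimension count on the boundary of the projective space of polynomial maps, the compactification used by Morrison and Plesser [M-P]; that explanation was heuristic (see the introduction of [C-J]). Marian and Sinha [M-S] prove, in large degree and under an expected dimension hypothesis, that this Bézout number is an actual number of maps. Boundary estimates of this kind go back to Bertram's work on Grassmannians [Ber]. What we add is Proposition 1, which reduces the whole Theorem, primitive classes included, to the degrees $j=1,2$, together with a direct proof of the formula in these degrees.

## 1. Fano manifolds of large index

Let $X\subset\mathbf P^N$ be a complex projective manifold of dimension $n\ge2$ and degree $d$, with hyperplane class $H$, such that $K_X=-kH$ for an integer $k>0$. Degrees of curves are taken with respect to $H$. We write $(\ |\ )$ for the intersection form, and $H^n(X,\mathbf Q)_{\rm o}$ for the kernel of the cup product with $H$ on $H^n(X,\mathbf Q)$. The notations $x\cdot y$ and $x^p$ always refer to the quantum product, with the quantum parameter set equal to $1$.

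We need the following foundational facts ([R-T]; we use the algebraic formulation of [Be, B-F], and refer to [L-T] for the comparison).

**(1.1)** The quantum product is constant in smooth families.

**(1.2)** It is associative and supercommutative, with unit $1$, and $(x\cdot y\,|\,z)=(x\,|\,y\cdot z)$.

**(1.3)** For homogeneous $x$ and $y$, the class $x\cdot y$ is the sum of their cup product and of terms of degree $\deg x+\deg y-2kj$, with $j\ge1$.

**(1.4)** Let $\mathcal M_j$ be the scheme of maps $\mathbf P^1\to X$ of degree $j$. Fix $j\ge1$, put $m=n+kj$, and choose distinct points $t_1,\dots,t_m$ of $\mathbf P^1$. Then $\mathcal M_j$ is open in the compact space $\overline{\mathcal M}_j$ of $m$-pointed stable maps of degree $j$ whose source stabilizes to $(\mathbf P^1;t_1,\dots,t_m)$. If $e_s$ denotes evaluation at the $s$-th marked point, the composition law gives
$$(H^m\,|\,1)=\int_{[\overline{\mathcal M}_j]^{\rm vir}}e_1^*H\cdots e_m^*H$$
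(see for instance [B-P], §2.1). If $\mathcal M_j$ has the expected dimension $m$, the virtual class restricts on it to the ordinary fundamental class.

**Proposition 1.—** *Suppose that:*

(i) *the vector space $H^*(X,\mathbf Q)$ is spanned by the cup powers of $H$ and by $H^n(X,\mathbf Q)$;*

(ii) *$n/2<k\le n$;*

(iii) *there is a number $\mu$ such that $(H^{n+k}\,|\,1)=d\mu$ and $(H^{n+2k}\,|\,1)=d\mu^2$.*

*Then the quantum cohomology algebra of $X$ is presented by the generators $H$ and $H^n(X,\mathbf Q)_{\rm o}$ and the relations* (R), *with $\delta=n+1-k$.*

*Proof.* Write $P=H^n(X,\mathbf Q)_{\rm o}$. By (1.3), $H^p$ differs from the $p$-th cup power of $H$ by terms of lower degree, so (i) gives
$$H^*(X,\mathbf Q)=\mathbf Q\oplus\mathbf QH\oplus\dots\oplus\mathbf QH^n\oplus P.\tag{1.5}$$
A class is therefore determined by its intersection numbers with $1,H,\dots,H^n$ and with $P$.

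Put $w=H^n-\mu H^{n-k}$. By (1.3) we have $(H^n\,|\,1)=d$, and $(H^p\,|\,1)=0$ unless $p=n+kj$ with $j\ge0$. Hence (iii) gives
$$(w\,|\,1)=d,\qquad (w\,|\,H^p)=0\quad\text{for }0<p<3k.\tag{1.6}$$
Since $2k\ge n+1$ and $k\ge2$, this range contains $p=1,\dots,n+2$.

Let $\alpha\in P$. Its cup product with $H$ is zero, and the other terms of $H\cdot\alpha$ have degree at most $n+2-2k\le1$. As $H^1(X,\mathbf Q)=0$ by (i), the class $H\cdot\alpha$ is a scalar $c$. Then
$$(w\cdot H^2\,|\,\alpha)=c\,(w\,|\,H)=0 .$$
So $w\cdot H^2$ is orthogonal to $P$. It is also orthogonal to $1,\dots,H^n$ by (1.6), hence it vanishes. Since $w\neq0$, the element $H$ is not invertible, and so the scalar $H\cdot\alpha$ must be $0$. This is the second relation.

It follows that all the $H^p$, $p\ge0$, are orthogonal to $P$, and so are $w$ and $w\cdot H$. Now (1.6) gives $w\cdot H=0$, which is the first relation.

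Let $\alpha,\beta\in P$. We have $(\alpha\cdot\beta\,|\,1)=(\alpha\,|\,\beta)$, and $(\alpha\cdot\beta\,|\,H^p)=0$ for $p\ge1$ by the second relation. Moreover $\alpha\cdot\beta$ is orthogonal to $P$: its terms have degree $2n-2kj$ with $j\ge0$, and this is never $n$ because $0<n<2k$. Comparing with (1.6) we get $\alpha\cdot\beta=\frac1d(\alpha\,|\,\beta)\,w$, the third relation.

The relations (R) reduce any polynomial in the generators to a linear combination of $1,H,\dots,H^n$ and an element of $P$. As the sum (1.5) is direct, there are no further relations. ∎

*Remark.—* The invertibility argument is adapted from [B]. There it is used in the opposite direction when $n=2k-1$, to deduce the first relation from the existence of a nonzero primitive class.

## 2. Complete intersections

Let $X\subset\mathbf P^N$, $N=n+r$, be a smooth complete intersection with equations $F_1,\dots,F_r$ of degrees $d_1,\dots,d_r$. We keep the notation $d,\mu,\delta$ of the Theorem. By adjunction $k=N+1-\sum d_i=n+1-\delta$.

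**Proposition 2.—** *If $k\ge2$, then $(H^{n+kj}\,|\,1)=d\mu^j$ for $j=1,2$.*

By (1.1) we may take the $F_i$ general. Let $Q_j$ be the projective space of $(N+1)$-tuples $u=(u_0,\dots,u_N)$ of binary forms of degree $j$. The vanishing of the binary form $F_i(u)$ amounts to $jd_i+1$ equations of degree $d_i$ on $Q_j$. These equations define the scheme $\mathcal M_j$ inside the open set where $u_0,\dots,u_N$ have no common zero. Note that
$$\dim Q_j-\sum_i(jd_i+1)=n+kj.\tag{2.1}$$

**Lemma.—** *For general $F_i$, $k\ge 2$ and $0\le j\le2$, every component of $\mathcal M_j$ has dimension $n+kj$.*

*Proof.* By (2.1) only the upper bound needs proof. If $u_0,\dots,u_N$ span the binary forms of degree $j$, the linear map $F_i\mapsto F_i(u)$ is onto the forms of degree $jd_i$. Such a $u$ thus imposes $\sum(jd_i+1)$ independent linear conditions on $(F_1,\dots,F_r)$. By (2.1), for general $F_i$ the points of $\mathcal M_j$ of this type form a set of dimension at most $n+kj$.

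The only other maps are the double covers of lines, for $j=2$. By the case $j=1$, the lines of $X$ depend on at most $n+k-3$ parameters. Their double covers therefore depend on at most $(n+k-3)+5\le n+2k$ parameters. ∎

*Proof of Proposition 2.* Let $m=n+kj$ and $t_1,\dots,t_m$ be as in (1.4). Choose general hyperplanes $L_s=\{\lambda_s=0\}$ in $\mathbf P^N$, and consider the $m$ conditions
$$f(t_s)\in L_s\qquad(1\le s\le m)$$
on a map $f:\mathbf P^1\to X$. As $L_s$ varies, the $s$-th condition describes a linear system without base points on each of $\mathcal M_0,\dots,\mathcal M_j$. So on each of these schemes any $c$ of the conditions define a subset of codimension $c$, possibly empty.

By the Lemma, the subscheme $S\subset\mathcal M_j$ defined by all $m$ conditions is finite. Moreover, since $\dim\mathcal M_{j-a}\le m-ka<m-a$ for $a\ge1$:

**(2.2)** *For $1\le a\le j$, no map of degree $j-a$ satisfies $m-a$ of the conditions.*

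We now compute the length of $S$ in two ways.

a) *In $\overline{\mathcal M}_j$.* The source of a stable map in $\overline{\mathcal M}_j\smallsetminus\mathcal M_j$ consists of $\mathbf P^1$ with some trees of rational curves attached. Each tree carries at most one marked point, and so has positive degree by stability. If the trees have total degree $a\ge1$, then $\mathbf P^1$ is mapped with degree $j-a$, and at least $m-a$ marked points remain on it, at their positions $t_s$.

By (2.2), such a stable map cannot lie in all the $e_s^{-1}(L_s)$. Their intersection in $\overline{\mathcal M}_j$ is therefore $S$. By the Lemma and (2.1), $\mathcal M_j$ is a local complete intersection of dimension $m$, so the intersection multiplicities along $S$ are lengths ([F], §7.1). Thus (1.4) gives
$$(H^m\,|\,1)=\operatorname{length}S.$$

b) *In $Q_j$.* Consider the system
$$F_i(u)=0\quad(1\le i\le r),\qquad \lambda_s(u(t_s))=0\quad(1\le s\le m).$$
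By (2.1) it consists of exactly $\dim Q_j$ equations. Let $u$ be a solution, and write $u=gv$, where $g$ is the greatest common divisor of $u_0,\dots,u_N$, of degree $a$. Then $v$ is a map $\mathbf P^1\to X$ of degree $j-a$. It satisfies the $s$-th condition whenever $g(t_s)\ne0$, hence for at least $m-a$ values of $s$. So $a=0$ by (2.2).

The system therefore defines the finite scheme $S$, and Bézout's theorem gives
$$\operatorname{length}S=\prod_i d_i^{\,jd_i+1}=d\mu^j.\qquad∎$$

*Proof of the Theorem.* The hypothesis $n\ge2\delta-1$ means $2k>n$. In particular $k\ge2$, so Proposition 2 applies.

If $\delta\ge1$, then $k\le n$ and we can use Proposition 1: condition (i) is the Lefschetz hyperplane theorem with Poincaré duality, and (iii) is Proposition 2.

If $\delta=0$, then $X=\mathbf P^n$ has no primitive cohomology. By (1.3), $H^{n+1}$ is a scalar, and this scalar is $(H^{2n+1}\,|\,1)=1$ by Proposition 2. ∎

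*Remark.—* The bound $j\le2$ enters only through the Lemma. For $k\ge2$, the same proof gives $(H^{n+kj}\,|\,1)=d\mu^j$ whenever $\mathcal M_1,\dots,\mathcal M_j$ have the expected dimension.

## 3. Application: counting lines

The proof above never computes the individual numbers of lines on which the enumerative formulas of [B] are based. The equations of §2 give these as well, provided the two coefficient vectors of a map of degree $1$ are rescaled separately, as in Jinzenji's two-pointed spaces [J2]. This recovers formula (2.1) of [B].

**Proposition 3.—** *Let $X$ be a general complete intersection with $k\ge2$, and let $0\le p\le\delta$. Let $A,B\subset\mathbf P^N$ be general linear spaces of codimensions $n-p$ and $k-1+p$. Counted with multiplicity, the number of lines of $X$ meeting $A$ and $B$ is the coefficient of $x^{r+p}y^{r+\delta-p}$ in*
$$\prod_{i=1}^r\ \prod_{a=0}^{d_i}\bigl(ax+(d_i-a)y\bigr).$$

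*Proof.* We have $A\times B\cong\mathbf P^{r+p}\times\mathbf P^{r+\delta-p}$. For $(v,v')\in A\times B$, the coefficient of $s^at^{d_i-a}$ in $F_i(sv+tv')$ has bidegree $(a,d_i-a)$. The vanishing of all these coefficients gives $2r+\delta=\dim(A\times B)$ equations.

Since $n+k-1>n$, the set $A\cap B\cap X$ is empty. So the solutions are the pairs of distinct points of $A$ and $B$ which span a line of $X$. By the Lemma, the pairs of distinct points on lines of $X$ depend on at most $n+k-1$ parameters, so only finitely many lie in $A\times B$. In particular each line meeting $A$ and $B$ gives a single pair. Bézout's theorem in $A\times B$ gives the result. ∎

**Example.—** For a cubic threefold, $k=2$ and $\mu=27$. Proposition 2 gives $(H^5\,|\,1)=3^4$ and $(H^7\,|\,1)=3^7$, from $4$ cubic equations in $\mathbf P^9$ and $7$ in $\mathbf P^{14}$. Hence $H^4=27H^2$. The polynomial of Proposition 3 is $xy\,(18x^2+45xy+18y^2)$. The coefficient $18$ counts the $6$ lines through each of the $3$ points where a general line of $\mathbf P^4$ meets $X$.
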